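\documentclass[12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[High points via the Poincar\'e inequality]
{High points of a random model of the Riemann zeta function via the Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G70, 60G57, 11M06}
\keywords{Riemann zeta function, high points, multiplicative chaos, Poincar\'e inequality}

\begin{abstract}
Arguin, Hartung and Kistler showed that the measure of the high points of a random model of the Riemann zeta function, divided by its mean, converges in probability to the total mass of a multiplicative chaos. We give a short proof for the whole subcritical range. It also yields convergence in $L^1$ with a rate. The Poincar\'e inequality on the torus takes the place of the branching approximation, so that only the law of the field at a single point has to be estimated.
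\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Write $p_1<p_2<\cdots$ for the primes, and attach to them independent angles $\theta_1,\theta_2,\dots$, each uniform on $[0,2\pi]$. The field
\begin{equation}\label{eq:model}
X_N(x)=\sum_{j=1}^N\frac{\cos(\theta_j-x\log p_j)}{\sqrt{p_j}},\qquad x\in[0,1],
\end{equation}
was introduced by Harper \cite{Harper} to describe $\log|\zeta|$ on a typical unit interval of the critical line. Its maximum is $\log\log N$ to leading order, see \cite{Harper,ABH}.

Since the angles are uniform, the law of $(X_N(x))_{N\ge1}$ is the same for every $x$. For $\alpha>0$ we set
\[
\Lambda_N=\E\, e^{\alpha X_N(0)},\qquad
m_N(x)=\frac{e^{\alpha X_N(x)}}{\Lambda_N},\qquad
M_{\alpha,N}=\int_0^1m_N(x)\,dx .
\]
Both $m_N(x)$ and $M_{\alpha,N}$ are positive martingales for the filtration $\FF_N=\sigma(\theta_1,\dots,\theta_N)$. In particular the limit
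\begin{equation}\label{eq:chaos}
M_\alpha=\lim_{N\to\infty}M_{\alpha,N}
\end{equation}
exists almost surely. It is the total mass of the multiplicative chaos of the model. Saksman and Webb \cite{SW} proved that it is non-trivial for $\alpha<2$ by coupling $X_N$ with a Gaussian field. Constructions of non-Gaussian chaos that avoid such a coupling were given by Junnila \cite{Junnila} and by Gorodetsky and Wong \cite{GW}.

\subsection{Main result}
The quantity of interest is the size of the set of $\alpha$-high points,
\[
W_{\alpha,N}=\Leb\Big\{x\in[0,1]:X_N(x)>\frac{\alpha}{2}\log\log N\Big\}.
\]

\begin{theorem}\label{thm:main}
Let $0<\alpha<2$. Then $W_{\alpha,N}/\E W_{\alpha,N}\to M_\alpha$ in probability as $N\to\infty$. More precisely, there is a constant $C=C(\alpha)$ such that for all large $N$,
\begin{equation}\label{eq:main}
\E\left|\frac{W_{\alpha,N}}{\E W_{\alpha,N}}-M_\alpha\right|\le C\,\frac{(\log n)^2}{n},
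\qquad\text{where } n=\log\log N .
\end{equation}
\end{theorem}

The first assertion is Theorem 1.1 of Arguin, Hartung and Kistler \cite{AHK}, who adapted the work of Glenz, Kistler and Schmidt \cite{GKS} on branching Brownian motion. Their proof starts from the Gaussian coupling of \cite{SW}, imposes a barrier on the path of the field, and estimates two-point probabilities in four ranges of the branching point. Junnila, Lambert and Webb \cite{JLW} later obtained $L^1$ results of this type for general log-correlated fields, under hypotheses on joint exponential moments. They also use a barrier and two-point estimates, which they derive by Fourier analysis.

The proof below needs no coupling, no estimate on paths, and no joint law or covariance of the field at two points. Apart from textbook analysis, it uses only the Berry--Esseen inequality and the prime number estimates of Chebyshev and Mertens. The non-triviality of $M_\alpha$ is not assumed: \eqref{eq:main} implies $\E M_\alpha=1$.

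\subsection{Outline of the proof}
As in \cite{AHK,GKS}, we condition on $\FF_R$ for some $R$ much smaller than $N$. In Section \ref{sec:first} we show that the conditional mean of $W_{\alpha,N}/\E W_{\alpha,N}$ is close to $M_{\alpha,R}$. This is the classical tilting argument of Cram\'er and Bahadur--Rao \cite{BR}. Tilting and Berry--Esseen bounds were applied to this model in \cite{ABH}.

The simplification lies in Section \ref{sec:second}, where we prove that integrals $\int_0^1f(X_N(x))\,dx$ concentrate around their conditional means. The derivative of such an integral in $\theta_j$ is controlled by the Fourier transform of $f'(X_N(\cdot))$ at the frequency $\log p_j$. The Poincar\'e inequality and Plancherel's theorem therefore bound its variance by a one-point quantity. We apply this to one martingale increment at a time, as Biggins \cite{Biggins} did with moment inequalities for branching random walks. In each increment we first discard the points where the field is too large, an idea familiar from Berestycki \cite{Berestycki}.

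The resulting bound decays like a power of $\log R$. Taking $\log R$ to be a large power of $n$ thus absorbs any polynomial loss in $n$, and in Section \ref{sec:proof} this lets us treat the indicator function by crude smoothing.

\section{First moment estimates}\label{sec:first}

From now on $\alpha\in(0,2)$ is fixed. The constants $C$, and those implied by $O(\cdot)$ and $\asymp$, depend at most on $\alpha$. We use the conventions $X_0=0$ and $\Lambda_0=1$, and write
\[
n=\log\log N,\qquad a=\frac{\alpha n}{2},\qquad
\rho_N=\frac{\Lambda_Ne^{-\alpha a}}{\alpha\sqrt{\pi n}},\qquad
v_R=\sum_{j\le R}\frac1{p_j}.
\]
For $y\ge2$, the number of primes up to $y$ is $\asymp y/\log y$ (Chebyshev), and $\sum_{p\le y}1/p=\log\log y+O(1)$ (Mertens); see \cite[Section 2.2]{MV}. It follows that $p_R\asymp R\log R$ and
\begin{equation}\label{eq:mertens}
v_R=\log\log R+O(1),\qquad R\ge2 .
\end{equation}

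The function $\phi(s)=\log\E e^{s\cos\theta_1}$ is smooth, with $\phi(0)=\phi'(0)=0$ and $\phi''(0)=1/2$. Since $\sum_jp_j^{-3/2}<\infty$, Taylor's formula gives, for $0\le\lambda\le4$ and $0\le R\le N$,
\begin{equation}\label{eq:mgf}
\E\,e^{\lambda(X_N(x)-X_R(x))}=\exp\sum_{R<j\le N}\phi\big(\lambda p_j^{-1/2}\big)\asymp e^{\lambda^2(v_N-v_R)/4}.
\end{equation}
Define the tilted measure $\widetilde\P$ by $d\widetilde\P=m_N(0)\,d\P$. The summands $\xi_j=p_j^{-1/2}\cos\theta_j$, $j\le N$, of $X_N(0)$ remain independent under $\widetilde\P$. Their means and variances become
\begin{equation}\label{eq:tilt}
\frac{\phi'(\alpha p_j^{-1/2})}{\sqrt{p_j}}=\frac{\alpha}{2p_j}+O(p_j^{-3/2})
\qquad\text{and}\qquad
\frac{\phi''(\alpha p_j^{-1/2})}{p_j}=\frac{1}{2p_j}+O(p_j^{-3/2}).
\end{equation}

\begin{lemma}\label{lem:tail}
Let $N$ be large, and let $R\ge0$ satisfy $v_R\le n/2$. Uniformly in $u\in\R$ and $x\in[0,1]$,
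\[
\P\big(u+X_N(x)-X_R(x)>a\big)=\rho_N\,\frac{e^{\alpha u}}{\Lambda_R}\,\big(1+O(\varepsilon)\big),
\qquad \varepsilon=\frac{1+v_R^2+u^2}{n}.
\]
\end{lemma}

\begin{proof}
We may take $x=0$. Put $S=X_N(0)-X_R(0)$ and $b=a-u$. Let $\mu$ and $\sigma^2$ be the mean and variance of $S$ under $\widetilde\P$. By \eqref{eq:mertens} and \eqref{eq:tilt},
\[
\mu=a+O(1+v_R),\qquad \sigma^2=\frac n2+O(1+v_R),\qquad \sigma^2\ge\frac n4-O(1).
\]
As $e^{-z}=1+O(z)$ for $z\ge0$, the normal density with these parameters satisfies, for every $s\in\R$,
\[
\frac{e^{-(b+s-\mu)^2/(2\sigma^2)}}{\sigma\sqrt{2\pi}}=\frac{1+O(\varepsilon+s^2/n)}{\sqrt{\pi n}}.
\]
By the Berry--Esseen inequality for independent summands \cite[Section XVI.5]{Feller}, the distribution function of $S$ under $\widetilde\P$ differs from that of this normal law by at most
\[
\frac{6}{\sigma^3}\sum_{R<j\le N}\widetilde\E\,\big|\xi_j-\widetilde\E\xi_j\big|^3
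\le\frac{48}{\sigma^3}\sum_{j\ge1}p_j^{-3/2}=O(n^{-3/2}).
\]
Hence, for all $t>0$,
\begin{equation}\label{eq:local}
\widetilde\P(b<S\le b+t)=\frac{t}{\sqrt{\pi n}}\big(1+O(\varepsilon+t^2/n)\big)+O(n^{-3/2}).
\end{equation}
Undoing the tilt, we have
\[
\P(S>b)=\frac{\Lambda_N}{\Lambda_R}\,\widetilde\E\big[e^{-\alpha S}\one_{\{S>b\}}\big]
=\frac{\Lambda_Ne^{-\alpha b}}{\Lambda_R}\int_0^\infty\alpha e^{-\alpha t}\,\widetilde\P(b<S\le b+t)\,dt .
\]
By \eqref{eq:local} and $\varepsilon\ge1/n$, the last integral equals $(1+O(\varepsilon))/(\alpha\sqrt{\pi n})$.
\end{proof}

Taking $R=0$ with $u=0$ and with $u=1/n$, we obtain
\begin{equation}\label{eq:mean}
\E W_{\alpha,N}=\rho_N\big(1+O(1/n)\big),\qquad
\P\big(a-\tfrac1n<X_N(0)\le a\big)\le\frac{C\rho_N}{n}.
\end{equation}
The choice $u=X_R(x)$ gives the conditional mean.

\begin{lemma}\label{lem:cond}
For $N$ and $R$ as in Lemma \ref{lem:tail},
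\[
\E\,\big|\E[W_{\alpha,N}\mid\FF_R]-\rho_NM_{\alpha,R}\big|\le C\rho_N\,\frac{1+v_R^2}{n}.
\]
\end{lemma}

\begin{proof}
Since $X_N-X_R$ is independent of $\FF_R$, Lemma \ref{lem:tail} shows that
\[
\E[W_{\alpha,N}\mid\FF_R]=\rho_N\int_0^1m_R(x)\Big(1+O\Big(\frac{1+v_R^2+X_R(x)^2}{n}\Big)\Big)\,dx .
\]
Here $\E\,m_R(x)=1$, and $\E[m_R(x)X_R(x)^2]=\widetilde\E[X_R(0)^2]=O(1+v_R^2)$ by \eqref{eq:tilt}.
\end{proof}

\section{Poincar\'e inequality and second moment estimates}\label{sec:second}

\subsection{Two \texorpdfstring{$L^2$}{L2} inequalities}
Let $\Psi$ be a real $C^1$ function on the torus $(\R/2\pi\Z)^d$, which we equip with the uniform probability measure. If $c_k$ are its Fourier coefficients, Parseval's identity gives the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\Var\Psi=\sum_{k\in\Z^d\setminus\{0\}}|c_k|^2\le\sum_{k\in\Z^d}|k|^2|c_k|^2=\sum_{j=1}^d\E\big[(\partial_j\Psi)^2\big].
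\end{equation}

The second inequality is a mean value estimate over the primes. Its proof is Gallagher's argument for the large sieve \cite{Gallagher}.

\begin{lemma}\label{lem:sieve}
Let $g\in L^2[0,1]$ and $\hat g(t)=\int_0^1g(x)e^{-itx}\,dx$. For $R\ge2$,
\[
\sum_{j>R}\frac{|\hat g(\log p_j)|^2}{p_j}\le\frac{C}{\log R}\int_0^1|g(x)|^2\,dx .
\]
\end{lemma}

\begin{proof}
Let $\ell\ge0$ be an integer. By Chebyshev's bound, the sum of $1/p$ over the primes with $\ell\le\log p<\ell+1$ is at most $C/(\ell+1)$. If this range contains some $p_j$ with $j>R$, then $\ell+1>\log R$. Moreover, a $C^1$ function on a unit interval is bounded by its average plus its total variation, so
\[
\max_{[\ell,\ell+1]}|\hat g|^2\le\int_\ell^{\ell+1}\big(|\hat g|^2+2|\hat g\,\hat g'|\big)\,dt\le\int_\ell^{\ell+1}\big(2|\hat g|^2+|\hat g'|^2\big)\,dt .
\]
Summing over $\ell$ and applying Plancherel's theorem, we bound the sum in the lemma by
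\[
\frac{C}{\log R}\int_\R\big(2|\hat g|^2+|\hat g'|^2\big)\,dt=\frac{2\pi C}{\log R}\int_0^1(2+x^2)|g(x)|^2\,dx .\qedhere
\]
\end{proof}

\subsection{Concentration}
Call a real function $f\in C^1(\R)$ \emph{$N$-admissible} if
\[
|f(u)|\le\frac{e^{\alpha u}}{\Lambda_N}\quad\text{and}\quad|f'(u)|\le\frac{e^{\alpha u}}{\Lambda_N}\qquad\text{for all }u\in\R .
\]
We write $I_N(f)=\int_0^1f(X_N(x))\,dx$ and $\kappa=(2-\alpha)^2/8$.

\begin{proposition}\label{prop:conc}
For all integers $2\le R\le N$ and every $N$-admissible $f$,
\begin{equation}\label{eq:conc}
\E\,\big|I_N(f)-\E[I_N(f)\mid\FF_R]\big|\le C(\log R)^{-\kappa}.
\end{equation}
\end{proposition}

We first treat a single increment.

\begin{lemma}\label{lem:step}
The bound \eqref{eq:conc} holds when $2\le R\le N\le R^2$.
\end{lemma}

\begin{proof}
Consider the $\FF_R$-measurable set
\[
A=\{x\in[0,1]:X_R(x)\le v_R\},
\]
and split $I_N(f)=I^{\le}+I^{>}$ into the integrals over $A$ and over its complement. We will use that $\Lambda_R\asymp e^{\alpha^2v_R/4}$ by \eqref{eq:mgf}, that $e^{v_R}\asymp\log R$ by \eqref{eq:mertens}, and that $2\kappa=1-\alpha+\alpha^2/4$.

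The term $I^>$ has a small first moment. Indeed, $|f(X_N(x))|\le m_N(x)$ and $\E[m_N(x)\mid\FF_R]=m_R(x)$. Since $\alpha<2$, the exponential Markov inequality and \eqref{eq:mgf} give
\begin{equation}\label{eq:bad}
\E|I^>|\le\E\big[m_R(0)\one_{\{X_R(0)>v_R\}}\big]
\le\frac{e^{-(2-\alpha)v_R}\,\E e^{2X_R(0)}}{\Lambda_R}\le Ce^{-2\kappa v_R}.
\end{equation}

The term $I^\le$ has a small conditional variance. Fix $\theta_1,\dots,\theta_R$, and hence $A$. Then $I^\le$ is a periodic $C^1$ function of $\theta_{R+1},\dots,\theta_N$. With $g(x)=\one_A(x)f'(X_N(x))$, we have for $R<j\le N$
\[
\Big|\frac{\partial I^\le}{\partial\theta_j}\Big|
=\frac{1}{\sqrt{p_j}}\Big|\int_0^1g(x)\sin(\theta_j-x\log p_j)\,dx\Big|
\le\frac{|\hat g(\log p_j)|}{\sqrt{p_j}}.
\]
Note that $|g|\le\one_Am_N$. We apply \eqref{eq:poincare}, and then Lemma \ref{lem:sieve} to each realization of $g$, to get
\[
\Var(I^\le\mid\FF_R)\le\frac{C}{\log R}\int_A\E\big[m_N(x)^2\mid\FF_R\big]\,dx .
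\]
Because $N\le R^2$, we have $v_N-v_R=O(1)$, and so $\E[m_N(x)^2\mid\FF_R]\le Cm_R(x)^2$ by \eqref{eq:mgf}. On $A$ we have $m_R(x)\le e^{\alpha v_R}/\Lambda_R\le Ce^{(1-2\kappa)v_R}$. Therefore
\begin{equation}\label{eq:good}
\E\Var(I^\le\mid\FF_R)\le\frac{Ce^{(1-2\kappa)v_R}}{\log R}\,\E\int_0^1m_R(x)\,dx\le Ce^{-2\kappa v_R}.
\end{equation}

By the Cauchy--Schwarz inequality, the left side of \eqref{eq:conc} is at most
\[
2\,\E|I^>|+\big(\E\Var(I^\le\mid\FF_R)\big)^{1/2}.
\]
This is $O((\log R)^{-\kappa})$ by \eqref{eq:bad} and \eqref{eq:good}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
Conditioning preserves admissibility. To see this, let $K\le N$ and set
\[
f_K(u)=\E f\big(u+X_N(0)-X_K(0)\big).
\]
The variable $X_N(x)-X_K(x)$ is independent of $\FF_K$ and its law does not depend on $x$, so $\E[I_N(f)\mid\FF_K]=I_K(f_K)$. It is also bounded, so we may differentiate $f_K$ under the expectation. As $\E e^{\alpha(X_N(0)-X_K(0))}=\Lambda_N/\Lambda_K$, the function $f_K$ is $K$-admissible.

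Now let $R_k=\min(R^{2^k},N)$ for $k\ge0$. If $R_k<N$, then $R_k=R^{2^k}$ and $R_k\le R_{k+1}\le R_k^2$. Lemma \ref{lem:step}, applied to $R_k$, $R_{k+1}$ and $f_{R_{k+1}}$, yields
\[
\E\,\big|\E[I_N(f)\mid\FF_{R_{k+1}}]-\E[I_N(f)\mid\FF_{R_k}]\big|\le C(2^k\log R)^{-\kappa}.
\]
Summing over these $k$ proves \eqref{eq:conc}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We combine Lemma \ref{lem:cond} and Proposition \ref{prop:conc} with the choice
\[
R=\big\lceil\exp(n^{3/\kappa})\big\rceil,\qquad\text{so that}\qquad(\log R)^{-\kappa}\le n^{-3},\quad v_R=O(\log n).
\]
For large $N$ we have $2\le R\le N$ and $v_R\le n/2$, so both results apply.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $u\mapsto e^{\alpha u}/(2\Lambda_K)$ is $K$-admissible. Proposition \ref{prop:conc} therefore gives $\E|M_{\alpha,K}-M_{\alpha,R}|\le Cn^{-3}$ for every $K\ge R$. Letting $K\to\infty$, we deduce from \eqref{eq:chaos} and Fatou's lemma that
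\begin{equation}\label{eq:one}
\E|M_\alpha-M_{\alpha,R}|\le Cn^{-3}.
\end{equation}

Next, choose a $C^1$ function $f:\R\to[0,1]$ that vanishes on $(-\infty,a-1/n]$, equals $1$ on $[a,\infty)$, and satisfies $|f'|\le2n$. By \eqref{eq:mean},
\[
\E|I_N(f)-W_{\alpha,N}|\le\P\big(a-\tfrac1n<X_N(0)\le a\big)\le\frac{C\rho_N}{n}.
\]
Both $|f(u)|$ and $|f'(u)|$ are at most $2ne^{\alpha(u-a+1/n)}\le Cn^{3/2}\rho_N\,e^{\alpha u}/\Lambda_N$. Thus $f/(Cn^{3/2}\rho_N)$ is $N$-admissible, and Proposition \ref{prop:conc} shows that
\begin{equation}\label{eq:two}
\begin{split}
\E\,\big|W_{\alpha,N}-\E[W_{\alpha,N}\mid\FF_R]\big|
&\le2\,\E|I_N(f)-W_{\alpha,N}|+\E\,\big|I_N(f)-\E[I_N(f)\mid\FF_R]\big|\\
&\le C\rho_N\big(n^{-1}+n^{3/2}n^{-3}\big).
\end{split}
\end{equation}

Together, \eqref{eq:two}, Lemma \ref{lem:cond} and \eqref{eq:one} give
\[
\E\left|\frac{W_{\alpha,N}}{\rho_N}-M_\alpha\right|\le C\,\frac{(\log n)^2}{n}.
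\]
Replacing $\rho_N$ by $\E W_{\alpha,N}$ changes the left side by at most $|1-\E W_{\alpha,N}/\rho_N|$, which is $O(1/n)$ by \eqref{eq:mean}. This proves \eqref{eq:main}, and convergence in probability follows from Markov's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABH} L.-P. Arguin, D. Belius and A. J. Harper,
Maxima of a randomized Riemann zeta function, and branching random walks,
\emph{Ann. Appl. Probab.} 27 (2017), 178--215.

\bibitem{AHK} L.-P. Arguin, L. Hartung and N. Kistler,
High points of a random model of the Riemann-zeta function and Gaussian multiplicative chaos,
arXiv:1906.08573.

\bibitem{BR} R. R. Bahadur and R. Ranga Rao,
On deviations of the sample mean,
\emph{Ann. Math. Statist.} 31 (1960), 1015--1027.

\bibitem{Berestycki} N. Berestycki,
An elementary approach to Gaussian multiplicative chaos,
\emph{Electron. Commun. Probab.} 22 (2017), paper no.~27.

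\bibitem{Biggins} J. D. Biggins,
Uniform convergence of martingales in the branching random walk,
\emph{Ann. Probab.} 20 (1992), 137--151.

\bibitem{Feller} W. Feller,
\emph{An Introduction to Probability Theory and Its Applications, Vol.~II},
2nd ed., Wiley, 1971.

\bibitem{Gallagher} P. X. Gallagher,
The large sieve,
\emph{Mathematika} 14 (1967), 14--20.

\bibitem{GKS} C. Glenz, N. Kistler and M. A. Schmidt,
High points of branching Brownian motion and McKean's martingale in the Bovier--Hartung extremal process,
\emph{Electron. Commun. Probab.} 23 (2018).

\bibitem{GW} O. Gorodetsky and M. D. Wong,
Multiplicative chaos measure for multiplicative functions: the $L^1$-regime,
arXiv:2503.10555.

\bibitem{Harper} A. J. Harper,
A note on the maximum of the Riemann zeta function, and log-correlated random variables,
arXiv:1304.0677.

\bibitem{Junnila} J. Junnila,
On the multiplicative chaos of non-Gaussian log-correlated fields,
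arXiv:1606.08986.

\bibitem{JLW} J. Junnila, G. Lambert and C. Webb,
Multiplicative chaos measures from thick points of log-correlated fields,
arXiv:2209.06548.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan,
\emph{Multiplicative Number Theory I. Classical Theory},
Cambridge University Press, 2007.

\bibitem{SW} E. Saksman and C. Webb,
Multiplicative chaos measures for a random model of the Riemann zeta function,
arXiv:1604.08378.

\end{thebibliography}

\end{document}
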